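# Jacquet modules, Newton strata and the cohomology of Lubin–Tate spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer's theorem describes each $\overline{\mathbb Q}_\ell$-cohomology group of the Lubin–Tate tower. We deduce it directly from the alternating sum computed by Harris and Taylor. A contracting Hecke operator shows that the Jacquet modules of these groups are detected on a single Newton stratum, and there purity rules out cancellation. The proof requires no decomposition of perverse sheaves and no computation of a differential.

## 1. Introduction

Harris and Taylor [HT] computed the alternating sum of the cohomology groups of the Lubin–Tate tower. Boyer [Bo2] proved that nothing cancels in this sum and found the degree of each term; this is Theorem 7.2 below. By Berkovich's comparison theorem, it amounts to a description of the supersingular stalks of the vanishing cycles complex $\Psi$ of a Kottwitz–Harris–Taylor Shimura variety. The proofs we know of have two stages.

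- One first finds the simple constituents of $\Psi$ and of the extensions by zero of the Harris–Taylor local systems, using their global cohomology.
- One then determines the differentials of the resulting spectral sequences. This is done with the Zelevinsky involution in [Bo2], with the hard Lefschetz theorem in [Bo3], and most simply in [Bo4], with the mirabolic group and a refined Newton stratification.

The proof given here omits both stages. It rests on two facts about the stratum of height $h$ near a supersingular point of height $d$.

- A class whose restriction to this stratum vanishes is zero in the Jacquet module for $GL_h\times GL_{d-h}$ (Proposition 5.3). This comes from an estimate on torsion points and Newton's method.
- The part of the cohomology of the localized stratum that is cuspidal for $GL_{d-h}$ lies in two consecutive degrees, with negative weights in one and positive weights in the other (Proposition 6.2).

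By induction on $d$, a constituent of the cohomology then determines its own degree. So it cannot cancel, and the formula of Harris and Taylor gives the theorem. Sections 2 and 3 recall what we take from [HT] and from Berkovich. The decompositions of the first stage appear only in a final complement, which recovers the stalks of the Harris–Taylor perverse sheaves from the theorem.

Several ideas are borrowed. Lemma 6.1 is the argument of Boyer [Bo1], Strauch [St] and Mieda [Mi] for the cuspidal part of the tower; we apply it also inside a stratum. Proposition 5.3 imitates the use of $U_p$ in the analytic continuation of modular forms [Bu]. Its closest relatives known to us are the global comparison of Jacquet modules with Igusa varieties in [HT, Ch. V], and Dat's lemma [Da], which recovers semistable nearby cycles on a closed stratum from the open one.

## 2. Geometry of the Lubin–Tate tower and of the Newton strata

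Let $F/\mathbb Q_p$ be a finite extension, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Let $C$ be a completed algebraic closure, with valuation $v(\varpi)=1$. Fix $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$.

**2.1. Notation.** Put $G_h=GL_h(F)$ and $G_h^0=\ker(v\circ\det)$. The principal congruence subgroups are written $K_m$. Let $D_h$ be the division algebra of invariant $1/h$ and $\mathcal D_h$ its maximal order. When $d$ is fixed, we always put $r=d-h$. For $0<h<d$, let $P_h\subset G_d$ be the stabilizer of $F^h\subset F^h\oplus F^r$, let $N_h$ be its unipotent radical, and put
$$a_h=\operatorname{diag}(\varpi^{r}1_h,\varpi^{-h}1_r)\in G_d^0 .$$

Let $\Sigma_d$ be the formal $\mathcal O$-module over $\mathbb F_q$ with $[\varpi](T)=T^{q^d}$. Let $R_m$ be the deformation ring of $\Sigma_{d,\overline{\mathbb F}_q}$ with Drinfeld level $m$ structure. Thus $R_0=\breve{\mathcal O}[[u_1,\dots,u_{d-1}]]$; its maximal ideal is denoted $\mathfrak m_0$. After lifting the coordinate $T$, the universal level structure is a map
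$$\alpha:\varpi^{-m}\mathcal O^d/\mathcal O^d\longrightarrow R_m .$$
Write $\mathcal M_{d,m}$ for the analytic generic fibre of $\operatorname{Spf}R_m$ over $C$. The group $G_d^0$ acts on this tower on the right, by $\alpha\mapsto\alpha\circ g$ up to isogeny.

Let $X_m$ be the integral model of a Kottwitz–Harris–Taylor variety of dimension $d-1$, with level $m$ at a place with completion $F$ and fixed small level elsewhere. Such varieties exist for every $(F,d)$. We use the following facts from [HT, Ch. III–IV].

- A supersingular geometric point $z$ has one preimage at each level and is fixed by $G_d^0$. The completed strict local rings at $z$ are the $R_m$, equivariantly. We fix such a point.
- The locus $X_m^{=h}$ of the geometric special fibre where the connected part has height $h$ is a disjoint union of pieces indexed by the kernel of $\alpha$, that is, by $K_m\backslash G_d/P_h$. This decomposition is equivariant.
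- The piece $X^{=h}_{m,1}$ attached to $F^h$ is smooth of dimension $r$, and its inclusion $j$ in its closure is affine. The group $G_h^0$ acts trivially on the tower of these pieces. Up to radicial maps, the transition maps are Galois covers with groups $K_m/K_{m'}$, taken in $G_r$.

**2.2. Notation.** Let $Z_m$ be the strict henselization at $z$ of the closure of $X^{=h}_{m,1}$. Put $Z_m^*=Z_m\setminus\{z\}$, and let $Z_m^\circ\subset Z_m^*$ be the locus of height $h$. For $h=0$, we take for $Z_m$ the strict henselization of the whole special fibre, so that $Z_m^\circ$ is empty. Omitting $m$ in a cohomology group means taking the direct limit over $m$.

For $0<h<d$, write the elements of $\varpi^{-m}\mathcal O^d/\mathcal O^d$ as $x=(x',x'')$ according to $F^d=F^h\oplus F^r$. In $R_m$ put
$$I=\bigl(\alpha(x):x''=0\bigr),\qquad f=\prod_{x''\ne0}\alpha(x).$$
After completion, $Z_m^\circ$ becomes $\operatorname{Spec}(R_m/I)[1/f]$.

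## 3. Harris–Taylor local systems and vanishing cycles

**3.1. Notation.** For a cuspidal irreducible representation $\pi$ of $G_g$, put $\pi\{x\}=\pi\otimes|\det|^x$. Let $\mathbb L(\pi)$ be the dual of its Langlands parameter. Let $\pi[s]_D$ be the dual of the Jacquet–Langlands transfer of $\mathrm{St}_s(\pi)$. Every irreducible representation of $D_d^\times$ is of this form, with $d=sg$.

For $b,c\ge0$, let $LT_\pi(b,c)$ be the unique irreducible subrepresentation of the normalized induction
$$\mathrm{St}_{b+1}\bigl(\pi\{-\tfrac c2\}\bigr)\times\pi\{\tfrac{b-c}2+1\}\times\cdots\times\pi\{\tfrac{b+c}2\}.$$
Its Langlands data consist of $c+1$ segments of total length $b+c+1$. Hence the representation determines $b$ and $c$.

**3.2. Notation.** Put
$$U^n_{h,m}=H^{h-1+n}(\mathcal M_{h,m},\overline{\mathbb Q}_\ell)\bigl(\tfrac{h-1}2\bigr),\qquad U_h^n=\varinjlim_m U^n_{h,m}.$$
The stabilizer in $G_h\times D_h^\times\times W_F$ of the height zero part of the Rapoport–Zink tower acts on $U_h^n$. It contains $G_h^0\times\mathcal D_h^\times$, which acts smoothly. For an irreducible representation $\rho$ of $D_h^\times$, the space
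$$U_h^n(\rho)=\operatorname{Hom}_{\mathcal D_h^\times}(\rho,U_h^n)$$
is an admissible representation of $G_h\times W_F$. We follow the conventions of [HT] for these actions.

We call $\rho$ *normalized* if $\rho(\varpi)=1$. This can be achieved by an unramified twist, so $U_h^n$ is the sum of the images of the spaces $\rho\otimes U_h^n(\rho)$ with $\rho$ normalized. For such $\rho$, the element $\varpi\in G_h$ acts trivially on $U_h^n(\rho)$.

Choose $e$ divisible by $d!$ such that $z$ is rational over $\mathbb F_{q^e}$, and a lift $\phi\in W_F$ of the geometric Frobenius of that field. For $h\le d$, the model $\Sigma_h\otimes\mathbb F_{q^e}$ gives an action of $\phi$ on $U_h^n$ commuting with $G_h^0\times\mathcal D_h^\times$. For normalized $\rho$, it induces the action of $\phi\in W_F$ on $U_h^n(\rho)$. An eigenvalue of $\phi$ has *weight* $w$ if its absolute value is $q^{ew/2}$. If $\pi[s]_D$ is normalized, the central character of $\pi$ has finite order, so $\mathbb L(\pi)$ has weight $0$.

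**3.3. Definition.** Let $V$ be a smooth representation of $G_h^0$ with a commuting, locally finite action of $\phi$. An irreducible representation $\tau$ of $G_h$ *occurs in $V$ with weight $w$* if some constituent of $\tau|_{G_h^0}$ is a subquotient of the sum of the generalized eigenspaces of weight $w$. We use the same language for $G_h\times G_r$.

Recall that two irreducible representations of $G_h$ sharing a constituent on $G_h^0$ are unramified twists of each other.

The complex $\Psi=R\psi\overline{\mathbb Q}_\ell[d-1](\frac{d-1}2)$ on the special fibre of $X_m$ is perverse [Il, §4]. We use three results about it.

**(A) Comparison** [Be, §3]. For $\Lambda=\mathbb Z/\ell^k$, pullback identifies the finite group $(R^i\psi\Lambda)_z$ with $H^i(\mathcal M_{d,m},\Lambda)$. Thus $(\mathcal H^n\Psi)_z=U^n_{d,m}$. The two actions of $\phi$ agree up to an element of $\mathcal D_d^\times$, which does not affect weights.

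**(B) Restriction to a stratum** [HT, §IV.2, Prop. IV.2.2]. Let $0<h<d$. The Igusa covers attach to each irreducible representation $\lambda$ of $\mathcal D_h^\times$ a $G_r^0$-equivariant local system $\mathcal L_\lambda$ on the tower $(X^{=h}_{m,1})_m$. It is defined over $\mathbb F_{q^e}$ and has finite monodromy there. One has
$$\mathcal H^{i-r}\Psi|_{X^{=h}_{m,1}}\simeq\bigoplus_\lambda\operatorname{Hom}_{\mathcal D_h^\times}(\lambda,U^i_{h,m})\otimes\mathcal L_\lambda(\tfrac r2),$$
compatibly in $m$. Here $G_h^0$ acts on the first factor, $G_r^0$ on the second, and $\phi$ on both.

**(C) The alternating sum** [HT, Thm. VII.1.5]. For $\pi$ cuspidal on $G_g$ and $d=sg$,
$$\sum_n(-1)^n\bigl[U_d^n(\pi[s]_D)\bigr]=\sum_{b+c=s-1}(-1)^c\bigl[LT_\pi(b,c)\otimes\mathbb L(\pi)(\tfrac{c-b}2)\bigr].$$

## 4. Two lemmas on Jacquet modules

We write $V_N$ for the coinvariants of $V$ under $N$.

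**4.1. Lemma.** *Let $\tau$ be an irreducible, non-cuspidal representation of $G_d$. For some $0<h<d$, the module $\tau_{N_h}$ has an irreducible subquotient $\tau_1\boxtimes\tau_2$ with $\tau_2$ cuspidal. If $\tau=LT_\pi(b,c)$, one can take for $\tau_1$ an unramified twist of $LT_\pi(b,c-1)$ when $c>0$, and of $LT_\pi(b-1,0)$ when $c=0$.*

*Proof.* For the first assertion, embed $\tau$ in a product of cuspidal representations and apply Frobenius reciprocity to split off the last factor.

If $c>0$, the product $LT_{\pi\{-1/2\}}(b,c-1)\times\pi\{\frac{b+c}2\}$ is a subrepresentation of the product in 3.1, so it contains $LT_\pi(b,c)$. If $c=0$, we have $\mathrm{St}_{b+1}(\pi)\subset\mathrm{St}_b(\pi\{\frac12\})\times\pi\{-\frac b2\}$. Frobenius reciprocity applies in both cases. ∎

The next lemma is a form of the known integrality of the cuspidal support (see [DHKM, Cor. 1.6]). For $GL_d$ it has a short direct proof.

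**4.2. Lemma.** *Let $\tau$ be an irreducible representation of $G_d$ on which $\varpi$ acts trivially. Suppose that for every $0<h<d$ the eigenvalues of $a_h$ on $\tau_{N_h}$ are $\ell$-adic integers. Then they are $\ell$-adic units.*

*Proof.* Embed $\tau$ in $\pi_1\times\cdots\times\pi_k$, with $\pi_i$ cuspidal on $G_{g_i}$ and of central character $\omega_i$. We may assume $k\ge2$. Put $\mu_i=v_\ell(\omega_i(\varpi))/g_i$, so that $\sum g_i\mu_i=0$.

If $\mu_i\ne\mu_{i+1}$, then $\pi_{i+1}\not\simeq\pi_i\{\pm1\}$, because $q$ is an $\ell$-adic unit. In that case $\pi_i\times\pi_{i+1}\simeq\pi_{i+1}\times\pi_i$ by [BZ, Thms. 2.9 and 4.2]. We may therefore assume that $\mu_1$ is the smallest of the $\mu_i$.

By Frobenius reciprocity, $a_{g_1}$ has an eigenvalue of valuation $dg_1\mu_1$. Hence $\mu_1\ge0$, and all the $\mu_i$ vanish. Finally, every eigenvalue of every $a_h$ is a monomial in the $\omega_i(\varpi)^{\pm1}$ and $q^{\pm1/2}$. ∎

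## 5. Contraction towards a Newton stratum

Fix $0<h<d$. Write $a=a_h$, $N=N_h$ and $\mathcal M_m=\mathcal M_{d,m}$. For rational $0<\epsilon\le1$, let $\Omega_m(\epsilon)\subset\mathcal M_m$ be the affinoid on which $v(u_i)\ge\epsilon$ for all $i$. These affinoids are stable under $GL_d(\mathcal O)$ and exhaust $\mathcal M_m$.

**5.1. Lemma.** *Fix $m\ge1$, $\epsilon$ and $\kappa>0$. For all large $\nu$, the map $a^\nu:\mathcal M_{m+d\nu}\to\mathcal M_m$ sends $\Omega_{m+d\nu}(\epsilon)$ into the locus where $v(y)\ge\kappa\,v(f)$ for all $y\in I$.*

*Proof.* Let $(\mathcal G,\alpha)$ be a $C$-point of $\Omega_{m+d\nu}(\epsilon)$. We have $[\varpi](T)\equiv T^{q^d}$ modulo $\mathfrak m_0T$, and the elements of $\mathfrak m_0$ have valuation at least $\epsilon$. We claim that a torsion point $t$ of exact order $\varpi^k$, with $k\ge1$, satisfies
$$\epsilon\,q^{-dk}\le v(t)\le A\,q^{-dk},\qquad A=q^{d(1+1/\epsilon)}.\tag{1}$$

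The lower bound follows from $[\varpi^k](T)\equiv T^{q^{dk}}$ modulo $\mathfrak m_0$. For the upper bound, put $v_i=v([\varpi^{k-i}]t)$ for $1\le i\le k$. A nonzero root of $[\varpi](T)$ divides $\varpi$, so $v_1\le1$. The congruence shows that at each step either $v_{i+1}\le v_i-\epsilon$ or $v_{i+1}\le q^{-d}v_i$. The first case happens at most $1/\epsilon$ times, which proves (1).

The image of $(\mathcal G,\alpha)$ under $a^\nu$ is the quotient of $\mathcal G$ by the subgroup $\alpha(0\oplus\varpi^{-d\nu}\mathcal O^r/\mathcal O^r)$, of order $q^{rd\nu}$. By Lubin's product formula for the quotient isogeny [Lu], its level structure $\alpha'$ satisfies
$$v(\alpha'(x))=\sum_{y\in\mathcal O^r/\varpi^{d\nu}}v\Bigl(\alpha\bigl(x',\varpi^{-d\nu}(x''+y)\bigr)\Bigr).$$
If $x''=0$, the term $y=0$ gives $v(\alpha'(x))\ge\epsilon q^{-dm}$. If $x''\ne0$, every point in the sum has order greater than $\varpi^{d\nu}$, so
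$$v(\alpha'(x))\le q^{rd\nu}Aq^{-d^2\nu}=Aq^{-hd\nu}.$$
Thus on the image the valuations of the elements of $I$ stay bounded below by a positive constant, while $v(f)$ tends uniformly to $0$. ∎

**5.2. Lemma.** *Let $\Lambda=\mathbb Z/\ell^k$. Let $\xi\in(R^i\psi\Lambda)_z$ be a class of level $m$ whose image in $H^i(Z_m^\circ,R\psi\Lambda)$ is zero. Then, for each $\epsilon$, the class $a^\nu\xi$ vanishes on $\Omega_{m+d\nu}(\epsilon)$ for all large $\nu$.*

*Proof.* Put $R=R_m$ and pull $\xi$ back to $\operatorname{Spec}(R\otimes_{\breve{\mathcal O}}C)$. By Gabber's theorem [Ga], the torsion étale cohomology of a henselian pair equals that of its closed subscheme. Apply this to the henselization of $R[1/f]$ along $I$, with coefficients in the derived direct image of $\Lambda$ from the geometric generic fibre. We obtain an étale $R[1/f]$-algebra $B$, with an $R$-algebra map $B\to(R/I)[1/f]$, such that $\xi$ vanishes on $\operatorname{Spec}(B\otimes_{\breve{\mathcal O}} C)$.

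Write $B=R[1/f][Y_1,\dots,Y_t]/(Q_1,\dots,Q_t)$, with Jacobian determinant invertible in $B$. Translate the variables so that the given map is $Y\mapsto0$. After clearing denominators, we have $Q_i\in R[Y]$ and $Q_i(0)\in I$. The Jacobian determinant $J$ at $0$ is invertible in $(R/I)[1/f]$, so $f^\beta\in(J)+I$ for some $\beta\geq 0$.

Let $S$ be the ring of power-bounded functions on the reduced affinoid $\Omega_{m+d\nu}(\epsilon)$, viewed as an $R$-algebra through $a^\nu$. The function $f$ is invertible on this affinoid and topologically nilpotent. Hence $S$ is $f$-adically complete and $S[1/f]$ is the affinoid algebra.

For large $\nu$, Lemma 5.1 gives $IS\subset f^{2\beta+1}S$. Then $J$ divides $f^\beta$ in $S$, and so $Q_i(0)\in J^2fS$. Newton's lemma now provides a common zero of the $Q_i$ in $S$, hence an $R$-algebra map $B\to S[1/f]$. The pullback of $\xi$ to the affinoid therefore factors through the cohomology of $\operatorname{Spec}(B\otimes_{\breve{\mathcal O}} C)$, where $\xi$ is zero. ∎

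**5.3. Proposition.** *The kernel of the restriction map $U_d^n\to H^n(Z^\circ,\Psi)$ has zero image in $(U_d^n)_N$. Consequently $(U_d^n)_N$ is a subquotient of $H^n(Z^\circ,\Psi)$, compatibly with $G_h^0\times G_r^0$ and with weights.*

*Proof.* We ignore the Tate twist. For $m\ge1$, put $K=K_m$ and $L=H^{d-1+n}(\mathcal M_m,\mathbb Z_\ell)$. A bar denotes the image in the Jacquet module, so $\bar L$ is a free $\mathbb Z_\ell$-module of finite rank.

Since $K$ is a pro-$p$ group, the averaging operator $e_K$ is defined integrally, and $T_\nu=e_Ka^\nu$ acts on $L$. For $\xi\in L$ and $\nu\geq 0$, the vector $a^\nu\xi$ is fixed by the block lower triangular part of $K$. The Iwahori decomposition gives $T_\nu\xi=e_{K\cap N}\,a^\nu\xi$, and hence
$$\overline{T_\nu\xi}=a^\nu\bar\xi.\tag{2}$$

In particular $a$ preserves $\bar L$. This holds for all $m$ and $h$, so the hypothesis of Lemma 4.2 is satisfied by every irreducible $G_d$-subquotient of $U_d^n(\rho)$, for $\rho$ normalized. The eigenvalues of $a$ on $(U_d^n)_N$ are therefore units, and $a\bar L=\bar L$.

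Now let $\xi$ lie in the kernel of restriction. That map is defined over $\mathbb Q_\ell$. After enlarging $m$ and rescaling, we may thus assume that $\xi\in L$ and that $\xi$ restricts to zero on $Z_m^\circ$ with $\mathbb Z_\ell$-coefficients.

Fix $\Lambda=\mathbb Z/\ell^k$. The groups $H^*(\Omega_m(\epsilon),\Lambda)$ are finite [Hu, Prop. 6.1.1], so $H^*(\mathcal M_m,\Lambda)$ is their inverse limit. Being finite itself, it injects into one of them; fix such an $\epsilon$. For large $\nu$, Lemma 5.2 shows that $a^\nu\xi$ vanishes modulo $\ell^k$ on $\Omega_{m+d\nu}(\epsilon)$. This affinoid is $K$-stable, so $T_\nu\xi$ vanishes modulo $\ell^k$ on $\Omega_m(\epsilon)$. Hence $T_\nu\xi\in\ell^kL$.

By (2), we get $\bar\xi\in a^{-\nu}\ell^k\bar L=\ell^k\bar L$. As $k$ is arbitrary, $\bar\xi=0$. ∎

## 6. Cuspidal cohomology of the Harris–Taylor local systems

Let $0\le h<d$. By a *Hecke perverse sheaf* on $Z$ we mean a $G_r^0$-equivariant system of perverse sheaves $\mathcal K_m$ on the $Z_m$, such that $\mathcal K_m$ is the $K_m$-invariant part of the direct image of $\mathcal K_{m'}$ for $m'\ge m$. Ours all come from the Shimura variety, so their cohomology at each level is finite-dimensional.

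For $h=0$, the complex $\Psi$ is an example. For $h>0$, put $\mathcal F_\lambda=\mathcal L_\lambda[r](\frac r2)$, which is pure of weight $0$. Since $j$ is affine, $j_!\mathcal F_\lambda$, $j_{!*}\mathcal F_\lambda$ and $Rj_*\mathcal F_\lambda$ are examples. So are kernels and cokernels of equivariant maps, because finite direct images and invariants under finite groups are exact.

**6.1. Lemma** (cf. [Bo1, Lemme 13.2.3] and [Mi, §4]). *If a Hecke perverse sheaf $\mathcal K$ vanishes on $Z^\circ$, no cuspidal representation of $G_r$ occurs in $H^*(Z^*,\mathcal K)$.*

*Proof.* Let $\iota$ be the inclusion in $Z^*$ of the locus of height $h'$, where $h<h'<d$. By the long exact sequences of the stratification, it suffices to treat $E=H^k(Z^*,\iota_!\iota^*\mathcal K)$.

At level $m$ this locus is the disjoint union of pieces indexed by $K_m\backslash G_r^0/Q$, where $Q\subset G_r^0$ is the stabilizer of a subspace of dimension $h'-h$. The decomposition is equivariant, so $E=\operatorname{Ind}_Q^{G_r^0}W$ for a smooth representation $W$ of $Q$. The space $E^{K_m}$ is the cohomology at level $m$. It is finite-dimensional, and therefore so is $W^{Q\cap K_m}$.

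Choose $\gamma\in Q$, central in the standard Levi subgroup, which strictly expands the unipotent radical. The groups $\gamma^\nu(Q\cap K_m)\gamma^{-\nu}$ increase with $\nu$, and their union contains that radical. Their spaces of invariants in $W$ are nested and have the same finite dimension, so they coincide. The radical thus acts trivially on $W$. Hence $E$ is parabolically induced and has no cuspidal subquotient. ∎

**6.2. Proposition.**

(i) *A cuspidal representation of $G_d$ can occur in $U_d^n$ only for $n=0$.*

(ii) *Let $0<h<d$. If a cuspidal representation of $G_r$ occurs with weight $w$ in $H^k(Z^\circ,\mathcal F_\lambda)$, then either $k=-1$ and $w\le-1$, or $k=0$ and $w\ge1$.*

*Proof.* We use the exact sequence
$$H_z^k(Z,\mathcal K)\to(\mathcal H^k\mathcal K)_z\to H^k(Z^*,\mathcal K)\to H_z^{k+1}(Z,\mathcal K)\to(\mathcal H^{k+1}\mathcal K)_z .$$
For perverse $\mathcal K$, the stalk vanishes in positive degrees and the cohomology with support in $z$ vanishes in negative degrees. Taking $h=0$ and $\mathcal K=\Psi$, Lemma 6.1 gives (i), which is the theorem of [Mi].

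For (ii), write $\mathcal F=\mathcal F_\lambda$. Apply Lemma 6.1 to the kernel of $j_!\mathcal F\to j_{!*}\mathcal F$ and to the cokernel of $j_{!*}\mathcal F\to Rj_*\mathcal F$. It shows that the same cuspidal representations occur, with the same weights, in
$$H^k(Z^*,j_!\mathcal F),\qquad H^k(Z^*,j_{!*}\mathcal F),\qquad H^k(Z^\circ,\mathcal F).$$
The first group is $H_z^{k+1}(Z,j_!\mathcal F)$, which vanishes for $k<-1$. The third is $(\mathcal H^kRj_*\mathcal F)_z$, which vanishes for $k>0$.

For the intermediate extension, the stalk and the cohomology with support in $z$ also vanish in degree $0$. Therefore
$$H^{-1}(Z^*,j_{!*}\mathcal F)=(\mathcal H^{-1}j_{!*}\mathcal F)_z,\qquad H^0(Z^*,j_{!*}\mathcal F)=H_z^1(Z,j_{!*}\mathcal F).$$
Since $j_{!*}\mathcal F$ is pure of weight $0$ [BBD, Cor. 5.3.2], these groups have weights $\le-1$ and $\ge1$ respectively. ∎

## 7. Stalks of the vanishing cycles complex

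**7.1. Proposition.** *Let $0<h<d$. Suppose that $\tau_1\boxtimes\tau_2$, with $\tau_2$ cuspidal, occurs with weight $w$ in $(U_d^n)_{N_h}$. Then $\tau_1$ occurs in some $U_h^i$ with a weight $w_1\ne w$, and*
$$n=\begin{cases}i&\text{if }w>w_1,\\ i-1&\text{if }w<w_1.\end{cases}$$

*Proof.* By Proposition 5.3, $\tau_1\boxtimes\tau_2$ occurs with weight $w$ in $H^n(Z^\circ,\Psi)$. Filter $\Psi|_{Z^\circ}$ by its cohomology sheaves and use (B). Then $\tau_1\boxtimes\tau_2$ occurs with weight $w$ in
$$\operatorname{Hom}_{\mathcal D_h^\times}(\lambda,U_h^i)\otimes H^{n-i}(Z^\circ,\mathcal F_\lambda)$$
for some $\lambda$ and $i$. So $\tau_1$ occurs in the first factor with some weight $w_1$, and $\tau_2$ occurs in the second with weight $w-w_1$. Apply Proposition 6.2 (ii). ∎

**7.2. Theorem** (Boyer). *Let $\pi$ be a cuspidal irreducible representation of $G_g$ and let $d=sg$. As representations of $G_d\times W_F$,*
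$$U_d^n(\pi[s]_D)\simeq\begin{cases}LT_\pi(s-1+n,-n)\otimes\mathbb L(\pi)\bigl(\tfrac{1-s}2-n\bigr)&\text{if }1-s\le n\le0,\\[2pt] 0&\text{otherwise.}\end{cases}$$

*Proof.* The statement is compatible with unramified twists, so we may assume that $\rho=\pi[s]_D$ is normalized. We argue by induction on $d$. For $h<d$, the induction hypothesis says the following.

> $(*)$ An irreducible representation of $G_h$ that occurs in $U_h^i$ with weight $w_1$ is of the form $LT_{\pi'}(b,c)$, with $i=-c$ and $w_1=b-c$.

In particular, the representation determines both $i$ and $w_1$.

*There is no cancellation.* Let $\tau\otimes\sigma$ be an irreducible subquotient of $U_d^n(\rho)$, and let $w$ be the weight of $\sigma$. We claim that $\tau\otimes\sigma$ determines $n$. If $\tau$ is cuspidal, which is always so for $d=1$, then $n=0$ by Proposition 6.2 (i). Otherwise choose $h$ and $\tau_1\boxtimes\tau_2$ as in Lemma 4.1, depending only on $\tau$. The Jacquet functor is exact, so $\tau_1\boxtimes\tau_2$ occurs with weight $w$ in $(U_d^n)_{N_h}$. Proposition 7.1 and $(*)$ then determine $n$ from $\tau_1$ and $w$.

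No irreducible representation therefore appears in two different degrees. By (C), the irreducible subquotients of $\bigoplus_nU_d^n(\rho)$ are exactly
$$LT_\pi(b,c)\otimes\mathbb L(\pi)\bigl(\tfrac{c-b}2\bigr),\qquad b+c=s-1,$$
each with multiplicity one.

*The degrees.* The term indexed by $(b,c)$ has weight $w=b-c$. We show that its degree is $-c$. For $s=1$ this is Proposition 6.2 (i). For $s>1$, apply Proposition 7.1 and $(*)$ to the explicit $\tau_1$ of Lemma 4.1.

- If $c>0$, then $i=1-c$ and $w_1=b-c+1>w$. So $n=i-1=-c$.
- If $c=0$, then $i=0$ and $w_1=b-1<w$. So $n=i=0$.

Each degree from $1-s$ to $0$ thus contains exactly one irreducible constituent, and the other degrees contain none. ∎

Let $\Psi_\pi$ be the direct factor of $\Psi$ on which the irreducible constituents of the action of inertia are those of $\mathbb L(\pi)$.

**7.3. Corollary** ([Bo4, Cor. 7.4]). *Let $\pi$ be a cuspidal irreducible representation of $G_g$, and let $z$ be a supersingular point.*

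- *If $g$ does not divide $d$, then $(\mathcal H^n\Psi_\pi)_z=0$ for all $n$.*
- *If $d=sg$, this stalk vanishes for $n>0$ and for $n\le-s$.*
- *If $d=sg$ and $1-s\le n\le0$, its $\mathcal D_d^\times$-types are those of $\pi[s]_D$, and*
$$\operatorname{Hom}_{\mathcal D_d^\times}\bigl(\pi[s]_D,(\mathcal H^n\Psi_\pi)_z\bigr)\simeq LT_\pi(s-1+n,-n)\otimes\mathbb L(\pi)\bigl(\tfrac{1-s}2-n\bigr).$$

*Proof.* The representations $\mathbb L(\pi)$ and $\mathbb L(\pi')$ share a constituent on inertia exactly when $\pi'$ is an unramified twist of $\pi$. Now apply (A) and Theorem 7.2. ∎

*Remark.* In [Bo4] the third assertion is phrased in terms of the Harris–Taylor sheaf attached to $LT_\pi(s-1+n,-n)$, and the Tate twist is printed as $(n/2)$. The correct twist is the one above, as in [Bo2]. For example, for trivial $\pi$ and $n=1-d$, the constant functions give $\overline{\mathbb Q}_\ell(\frac{d-1}2)$.

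The stalks of the Harris–Taylor perverse sheaves are an intermediate step in [Bo4]. They can now be deduced from the theorem. For this complement only, we use the two decompositions that [Bo4, (5.4) and (7.2)] quotes from [Bo2].

Take $\pi$ with central character of finite order. Let $\mathcal F_t$ be the perverse local system of weight $0$ attached to $\pi[t]_D$ on $X_1^{=tg}$, and put $\mathrm{IC}_t=j_{!*}\mathcal F_t$. We omit unramified twists; in each product below, the cuspidal supports of the factors are consecutive segments in increasing order. The decompositions are as follows.

- (a) The kernel of $j_!\mathcal F_t\to\mathrm{IC}_t$ has a filtration whose graded pieces are induced from $\mathrm{St}_k(\pi)\otimes\mathrm{IC}_{t+k}(\frac k2)$, for $1\le k\le d/g-t$.
- (b) Up to a common multiplicity, the constituents of $\Psi_\pi$ are the sheaves $\mathcal P_{t,k}$ induced from $\mathrm{St}_t(\pi)\otimes\mathrm{IC}_t\otimes\mathbb L(\pi)(-\frac k2)$, for $|k|<t\le d/g$ and $k\equiv t-1\pmod 2$.

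**7.4. Corollary** ([Bo4, Cor. 6.5]). *At a point of height $h$ of its support, the stalk of $\mathrm{IC}_t$ is zero unless $h=(t+\delta)g$. In that case it is concentrated in degree $h-d-\delta$, where it is $\mathrm{Speh}_\delta(\pi)$ tensored with the fibre of $\mathcal F_{t+\delta}(\frac\delta2)$.*

*Proof.* The stalks of $j_!\mathcal F_t$ vanish in heights $h>tg$. By (a) and descending induction on $t$, the stalk of $\mathrm{IC}_t$ vanishes unless $h=(t+\delta)g$, and it is then pure of weight $h-d-\delta$.

We run a second descending induction, and may assume $\delta\ge1$. By (a), the stalk is computed by a spectral sequence with terms $\mathrm{St}_k(\pi)\times\mathrm{Speh}_{\delta-k}(\pi)$ in degrees $h-d-\delta+k-1$, for $1\le k\le\delta$. The constituent $\mathrm{Speh}_\delta(\pi)$ appears once, for $k=1$, so it survives. The other constituents are the $LT_\pi(k-1,\delta-k)$ with $k\ge2$.

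Suppose that one of these survives. Then the stalk of $\mathcal P_{t,t-1}$ has as a constituent the irreducible subrepresentation $\tau$ of $\mathrm{St}_t(\pi)\times\mathrm{St}_k(\pi)\times\pi\times\cdots\times\pi$. Its Langlands data show that $\tau$ is not of type $LT$.

Another constituent $\mathcal P_{t',k'}$ has a stalk of the same weight only if $t'+k'=2t-1$, which forces $t'>t$. By induction that stalk is $\mathrm{St}_{t'}(\pi)\times\mathrm{Speh}_{t+\delta-t'}(\pi)$, whose constituents are all of type $LT$. So $\tau$ cannot cancel, and it appears in the stalk of $\Psi$. This contradicts Theorem 7.2 in height $h$, by (A) and (B). ∎
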